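\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\alh}{\widehat{\alpha}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\tdiss}{t_{\mathrm{diss}}}
\newcommand{\ri}{\mathrm{i}}
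\newcommand{\rd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\begin{center}
{\LARGE\bf Nonsingular Gaussian actions:\\[0.7ex] short proofs by translations and circumcenters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
An affine isometric action on a real Hilbert space $H$ induces a nonsingular action on the Gaussian space $\Hh$. Marrakchi and Vaes showed that, in the absence of a fixed point, a mixing sequence along which the cocycle stays bounded forces stable type $\III_1$. They also described when the action fails to be of type $\III$. We give short proofs of both theorems. For the first, we show that an invariant function is fixed by two different hyperplanes of translations. For the second, we turn an invariant measure into an equivariant map with values in $H$ itself, by taking the circumcenter of the set where a Fourier transform is large.
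\end{abstract}

\section{Introduction}

The Gaussian probability space $(\Hh,\mu)$ of a real Hilbert space $H$ has two kinds of symmetries. Orthogonal operators preserve $\mu$, and translations by vectors of $H$ preserve its measure class. An affine isometric action
$$\al : G \actson H : \al_g(x) = \pi(g)x + c_g$$
therefore induces a \emph{nonsingular Gaussian action} $\alh : G \actson (\Hh,\mu)$. Multiplying the cocycle $c$ by $t>0$ gives a family of such actions $\alh^t$. Their study was begun by Arano, Isono and Marrakchi \cite{AIM19}, who found a threshold $\tdiss(\al) \in [0,+\infty]$ below which $\alh^t$ is conservative and above which it is dissipative.

The general results of \cite{AIM19} on ergodicity and Krieger type mostly require $\pi$ to be mixing. For $G=\Z$, Danilenko and Lema\'nczyk \cite{DL20} treated mildly mixing $\pi$ by means of essential values. Marrakchi and Vaes \cite{MV20} went much further with the following two theorems, which are the main results of their paper and the ones that we reprove here. Our conventions on types are in Section \ref{sec.types}.

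\begin{letterthm}[{\cite[Theorem A]{MV20}}]\label{thm.A}
Suppose that $\al : G \actson H$ has no fixed point, i.e.\ that $c$ is not a coboundary, and that $\pi(g_n) \to 0$ weakly for some sequence $g_n \in G$ with $\sup_n \|c_{g_n}\| < \infty$. Then $\alh$ is weakly mixing and of stable type $\III_1$.
\end{letterthm}

For a nonempty closed $\al$-invariant affine subspace $K \subset H$, write $\cG_K$ for the closure of $\al(G)|_K$ in $\Isom(K)$. We call $K$ \emph{admissible} if $\cG_K$ is locally compact and acts properly on $K$.

\begin{letterthm}[{\cite[Theorem B]{MV20}}]\label{thm.B}
Suppose that $G$ is countable and that $\al : G \actson H$ has no fixed point.
\begin{itemize}
\item For proper $\al$, the type of $\alh^t$ is $\III$ when $0<t<\tdiss(\al)$ and $\mathrm{I}$ when $t>\tdiss(\al)$.
\item For nonproper $\al$, we have $\tdiss(\al)=+\infty$ and exactly one of two cases occurs.
\begin{enumerate}
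\item Every $\alh^t$, $t>0$, has type $\III$.
\item Some admissible $K$ has $\tdiss(\cG_K)<+\infty$. For any such $K$, the type of $\alh^t$ is $\III$ when $0<t<\tdiss(\cG_K)$ and $\II_\infty$ when $t>\tdiss(\cG_K)$.
\end{enumerate}
\end{itemize}
\end{letterthm}

In \cite{MV20}, Theorem \ref{thm.A} is proved by identifying weak limits of the Maharam extensions of translations as Gaussian convolution operators, and then solving two convolution equations. We need no such limit operators. If $b$ is a weak limit point of $c_{g_n^{-1}}$, a commutation relation shows that an invariant function on $\Hh\times\R$ is fixed by all translations in the hyperplane $(b,1)^\perp \subset H\oplus\R$. The same holds for $\al_h(b)$, and two distinct hyperplanes span $H\oplus\R$.

This is an instance of the Mautner, or Hopf, argument. For probability measure preserving (pmp) Gaussian actions, compare Ryzhikov's use of Gordin's homoclinic group \cite{Ryz16}, and for Maharam extensions see \cite{Avr20}. The continuity of translations in the weak topology comes from \cite{AIM19}. The commutation relation and the hyperplanes occur in the proof of a different result of \cite{MV20}, namely Theorem 8.1, where they are reached through ergodic averages and the Choquet--Deny theorem.

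The larger simplification concerns Theorem \ref{thm.B}. Its proof in \cite{MV20}, the only one we know of, rests on a trichotomy for closed subgroups of $\Isom(H)$, with a separate argument in each case. It uses the convolution limits above, the second quantization of affine contractions, a fixed point lemma for such contractions, and a theorem on intersections of subalgebras of $L^\infty(\Hh\times\R)$. We replace these by one statement, Proposition \ref{prop.map}:
\begin{quote}
\emph{If $\alh^t$ is not of type $\III$ and $s>t$, there is an equivariant map from a non-null $\alh^s$-invariant subset of $\Hh$ to $H$.}
\end{quote}
Both halves of the theorem can then be read off from the preimages of balls. Counting disjoint preimages of small balls gives local compactness. The preimage of a large ball does not recur, which rules out conservativeness.

To construct the map, we start as in \cite[Lemma 4.4]{MV20}: the rotation trick of \cite{AIM19} attaches to each point of $\Hh$ a function on $\Hh$. The new step is to pass from this function to a point of $H$. The modulus of its Fourier transform is a function on $H$ that vanishes at infinity, and we take the circumcenter of a superlevel set. The same proof gives the refinements of Theorem \ref{thm.B} in \cite[Theorems 4.1 and 4.2]{MV20}, see Remark \ref{rem.general}.

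No result of \cite{MV20} is used below. Besides standard facts, we quote only the existence of the constant $\tdiss$, which is needed to state Theorem \ref{thm.B}.

\section{Notations and preliminaries}

As in \cite{MV20}, Hilbert spaces are separable and locally compact groups are second countable. Relations between measurable sets or maps are understood modulo null sets.

\subsection{Affine isometries and circumcenters}\label{sec.center}

The group $\Isom(H)$ is Polish for the topology of pointwise convergence. For an isometry $\theta(x)=Vx+\eta$, we put $\theta^t(x)=Vx+t\eta$. A continuous action $\al$ of a locally compact group is \emph{proper} if $\{g \mid \|c_g\|\le R\}$ is compact for every $R$. Note that $c_g=\al_g(0)$ and $\|c_{g^{-1}}\|=\|c_g\|$. Moving the origin of $H$ conjugates each $\al^t$ by a translation, so that we are free to choose it.

Given a nonempty bounded set $S\subset H$, put $\rho(x)=\sup_{y\in S}\|x-y\|^2$. By the parallelogram law,
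$$\tfrac14\|x-x'\|^2 \le \tfrac12\bigl(\rho(x)+\rho(x')\bigr)-\inf\rho \; .$$
So all minimizing sequences of $\rho$ converge to one and the same point, the \emph{circumcenter} of $S$. Isometries respect circumcenters. In particular, $c$ is unbounded if $\al$ has no fixed point.

\subsection{The Gaussian space}

Identify $H$ with $\ell^2_\R(I)$, and let $\Hh=\R^I$ carry the product $\mu$ of standard Gaussian measures. For $x\in H$, the series $\langle\om,x\rangle=\sum_i\om_ix_i$ converges a.e.\ to a centered Gaussian variable of variance $\|x\|^2$. The functions $\chi_x(\om)=e^{\ri\langle\om,x\rangle}$ span a dense subspace of $L^p(\Hh)$ for $1\le p<\infty$.

An orthogonal operator $V$ induces the pmp transformation $\widehat V$ given by $\langle\widehat V\om,x\rangle=\langle\om,V^{-1}x\rangle$. An isometry $\theta(x)=Vx+\eta$ induces $\thh(\om)=\widehat V\om+\eta$. By the Cameron--Martin formula, $\thh_*\mu$ has density $\exp(\langle\om,\eta\rangle-\frac12\|\eta\|^2)$. The $L^2$-norm of this density is $e^{\|\eta\|^2/2}$, so that the Cauchy--Schwarz inequality gives
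\begin{equation}\label{eq.CS}
\|f\circ\thh\|_1\le e^{\|\theta(0)\|^2/2}\,\|f\|_2
\qquad\text{and}\qquad
\mu(\thh(A))\ge e^{-\|\theta(0)\|^2}\mu(A)^2 \; .
\end{equation}
The second inequality is the first one for the indicator function of $\thh(A)$.

The map $\theta\mapsto f\circ\thh\in L^1(\Hh)$ is continuous for $f=\chi_x$, and hence, by \eqref{eq.CS}, for every $f\in L^2(\Hh)$. In particular, $\theta\mapsto\mu(A\cap\thh(A))$ is continuous on $\Isom(H)$ for every measurable set $A$.

\subsection{Nonsingular actions and their type}\label{sec.types}

A nonsingular action of a locally compact group is \emph{conservative} if there is no non-null set $A$ for which $\{g\mid\mu(A\cap gA)>0\}$ is relatively compact. It is \emph{dissipative} if, after removing a null set, the stabilizers are compact and there is a Borel transversal $W$ for the orbits. These properties exclude each other; see \cite{AP24} for this and for equivalent definitions. A dissipative action has an equivalent $\sigma$-finite invariant measure: take the product of the left Haar measure and the quotient measure on $W$, and push it forward by $(g,w)\mapsto gw$.

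By \cite[Theorem B]{AIM19}, for every continuous affine isometric action $\al$ of a locally compact group, there is a $\tdiss(\al)\in[0,+\infty]$ such that $\alh^t$ is conservative for $0<t<\tdiss(\al)$ and dissipative for $t>\tdiss(\al)$. When $K$ is admissible, $\tdiss(\cG_K)$ denotes this constant for $\cG_K\actson K$.

Actions need not be ergodic. An action is of \emph{type $\III$} if it has no nonzero $\sigma$-finite invariant measure $\nu\ll\mu$. Dissipative actions are of \emph{type $\mathrm{I}$}. \emph{Type $\II_\infty$} means that the action is conservative and has a $\sigma$-finite invariant measure $\nu\sim\mu$, but no invariant probability measure $\nu\ll\mu$. For the comparison with the type of the orbit equivalence relation, see Remark \ref{rem.kernel}.

The \emph{Maharam extension} of $\alh^t$ is the action on $\Hh\times\R$ given by
$$g\cdot(\om,r)=\bigl(\alh^t_g(\om),\,r+\ell^t_g(\om)\bigr)\;,\quad\text{where}\quad
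\ell^t_g(\om)=\log\frac{\rd(\alh^t_{g^{-1}})_*\mu}{\rd\mu}(\om)=t\langle\om,c_{g^{-1}}\rangle-\tfrac12t^2\|c_g\|^2\;.$$
The action $\alh^t$ is \emph{weakly mixing and of stable type $\III_1$} if the product of its Maharam extension with any ergodic pmp action is ergodic.

Following \cite{MV20}, we say that $\alh^t$ is of \emph{aperiodic type} if the Maharam extension has no nonzero bounded invariant function of the form $u(\om)e^{\ri ar}$ with $a\in\R\setminus\{0\}$. Invariance of such a function means that
\begin{equation}\label{eq.eigen}
u(\alh^t_g(\om))=e^{-\ri a\ell^t_g(\om)}\,u(\om)\quad\text{for all $g\in G$.}
\end{equation}
Aperiodic type implies type $\III$. Indeed, if $h\,\rd\mu$ is a nonzero $\sigma$-finite invariant measure, then $h\circ\alh^t_g=e^{-\ell^t_g}h$. So \eqref{eq.eigen} holds with $a=1$ and $u=e^{\ri\log h}$, extended by $0$ on $\{h=0\}$.

\section{Translations fixing an invariant function}

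In this section, we prove Theorem \ref{thm.A}. Fix an ergodic pmp action $G\actson(Z,\zeta)$ and equip $Y=\Hh\times\R\times Z$ with the probability measure $m=\mu\otimes\frac12e^{-|r|}\rd r\otimes\zeta$. For $g\in G$ and $(\xi,s)\in H\oplus\R$, put
$$\sigma_g(\om,r,z)=(\alh_g(\om),\,r+\ell^1_g(\om),\,gz)\qquad\text{and}\qquad T_{(\xi,s)}(\om,r,z)=(\om+\xi,\,r+s,\,z)\;.$$
Since $\alh_g$ and $\ell_g^1$ are affine in $\om$, we have
\begin{equation}\label{eq.commute}
\sigma_g\,T_{(\xi,s)}=T_{(\pi(g)\xi,\;s+\langle\xi,c_{g^{-1}}\rangle)}\,\sigma_g\;.
\end{equation}

\begin{lemma}\label{lem.hyperplane}
Let $F\in L^\infty(Y)$ be $\sigma$-invariant. If $\pi(g_n)\to0$ weakly and $c_{g_n^{-1}}\to b$ weakly, then $F\circ T_v=F$ for every $v$ in the hyperplane $(b,1)^\perp\subset H\oplus\R$.
\end{lemma}

\begin{proof}
Write $v=(\xi,-\langle\xi,b\rangle)$ and $\sigma_n=\sigma_{g_n}$. By \eqref{eq.commute}, we have $\sigma_nT_v=T_{v_n}\sigma_n$, where
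$$v_n=\bigl(\pi(g_n)\xi,\;\langle\xi,c_{g_n^{-1}}-b\rangle\bigr)\to0\quad\text{weakly.}$$

Each of the maps $\sigma_n$ and $\sigma_nT_v$ has the form $S(\om,r,z)=(\thh(\om),r+\tau(\om),gz)$. Changing variables in $r$ and $z$, and applying Cauchy--Schwarz twice as in \eqref{eq.CS}, we get
$$\|f\circ S\|_1\le\int_Y|f(\thh(\om),r,z)|\,e^{|\tau(\om)|}\,\rd m\le\bigl\|e^{|\tau|}\bigr\|_2\;e^{\|\theta(0)\|^2/4}\;\|f\|_4\;.$$
Since $\|c_{g_n}\|$ is bounded, so are $\|\theta(0)\|$ and the mean and variance of the Gaussian variable $\tau$. Hence $\|f\circ S\|_1\le C\|f\|_4$ for all these maps, with a single constant $C$.

Given $\eps>0$, take a finite sum $F_0$ of functions $\chi_x(\om)e^{\ri\lambda r}k(z)$, with $k\in L^\infty(Z)$, such that $\|F-F_0\|_4<\eps$. Composition with $T_{v_n}$ multiplies each summand by a scalar that tends to $1$. So $\|F_0\circ T_{v_n}-F_0\|_\infty\to0$. Using the invariance of $F$ and then $\sigma_nT_v=T_{v_n}\sigma_n$, we find that
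$$\|F\circ T_v-F\|_1=\|F\circ\sigma_nT_v-F\circ\sigma_n\|_1\le2C\eps+\|F_0\circ T_{v_n}-F_0\|_\infty\;.$$
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $F\in L^\infty(Y)$ be $\sigma$-invariant. Along a subsequence, $c_{g_n^{-1}}$ converges weakly to some $b\in H$. Choose $h\in G$ with $\al_h(b)\ne b$. Lemma \ref{lem.hyperplane} applies to the sequence $g_n$. It also applies to $g_nh^{-1}$, for which $c_{hg_n^{-1}}=\al_h(c_{g_n^{-1}})\to\al_h(b)$ weakly. The group $\{v\mid F\circ T_v=F\}$ thus contains the distinct hyperplanes $(b,1)^\perp$ and $(\al_h(b),1)^\perp$, and so equals $H\oplus\R$.

The conditional expectation of $F$ given $r$, $z$ and finitely many coordinates of $\om$ is then invariant under all translations of $r$ and of these coordinates. So it is a function of $z$. By martingale convergence, $F$ is a function of $z$. Since $G\actson Z$ is ergodic, $F$ is constant.
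\end{proof}

\section{An equivariant map to the Hilbert space}

We now turn to Theorem \ref{thm.B}, so that $G$ is countable. The theorem will be deduced from the following result.

\begin{proposition}\label{prop.map}
Let $0<t<s$ and assume that $\alh^t$ is not of aperiodic type. Then there are a non-null $\alh^s$-invariant set $E\subset\Hh$ and a measurable map $\Phi:E\to H$ such that
$$\Phi(\alh^s_g(\om))=\al_g(\Phi(\om))\quad\text{for all $g\in G$ and a.e.\ $\om\in E$.}$$
\end{proposition}

\begin{proof}
For $f\in L^2(\Hh)$ and $x\in H$, put $\cF f(x)=\int f\,\overline{\chi_x}\,\rd\mu$. We have $\|\cF f\|_\infty\le\|f\|_2$ and $\cF\chi_y(x)=e^{-\|x-y\|^2/2}$. Since the $\chi_y$ span a dense subspace, $\cF$ is injective, and every $\cF f$ is continuous and tends to $0$ as $\|x\|\to\infty$.

Take $a\neq0$ and a bounded Borel function $u$, not zero a.e., satisfying \eqref{eq.eigen}. Put $p=t/s$, $q=\sqrt{1-p^2}$ and $\kappa=atq\ne0$. The map $(\om,\om')\mapsto p\om+q\om'$ sends $\mu\otimes\mu$ to $\mu$, and
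\begin{equation}\label{eq.rotation}
p\,\alh^s_g(\om)+q\,\pih(g)\om'=\alh^t_g(p\om+q\om')\;.
\end{equation}
Define
$$u_\om(\om')=u(p\om+q\om')\qquad\text{and}\qquad\vphi_\om(x)=|\cF u_\om(\kappa x)|\;.$$
By \eqref{eq.eigen}, \eqref{eq.rotation} and Fubini's theorem, for a.e.\ $\om$ and all $g \in G$, there is a scalar $\lambda_g(\om)$ of modulus one such that
$$u_{\alh^s_g(\om)}(\pih(g)\om')=\lambda_g(\om)\,e^{-\ri\kappa\langle\om',c_{g^{-1}}\rangle}\,u_\om(\om')\quad\text{for a.e.\ $\om'$.}$$
Since $\pih(g)$ preserves $\mu$, it follows that for all $x\in H$,
\begin{equation}\label{eq.phi}
\vphi_{\alh^s_g(\om)}(x)=\Bigl|\int_{\Hh}u_\om(\om')\,e^{-\ri\kappa\langle\om',\,\pi(g)^{-1}x+c_{g^{-1}}\rangle}\,\rd\mu(\om')\Bigr|=\vphi_\om(\al_g^{-1}(x))\;.
\end{equation}
The set $E=\{\om\mid\vphi_\om\ne0\}=\{\om\mid\|u_\om\|_2>0\}$ is therefore $\alh^s$-invariant. It is non-null because $\int\|u_\om\|_2^2\,\rd\mu(\om)=\|u\|_2^2$. For $\om\in E$, the set
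$$S_\om=\bigl\{x\in H\bigm|\vphi_\om(x)>\tfrac12\|\vphi_\om\|_\infty\bigr\}$$
is nonempty, open and bounded. Let $\Phi(\om)$ be its circumcenter. By \eqref{eq.phi}, we have $S_{\alh^s_g(\om)}=\al_g(S_\om)$, so that $\Phi$ is equivariant.

To check measurability, take a dense sequence $(x_k)$ in $H$. The functions $\om\mapsto\vphi_\om(x_k)$ are measurable, and hence so are their supremum $\|\vphi_\om\|_\infty$ and the functions $\om\mapsto\rho_\om(x)=\sup\{\|x-x_k\|^2\mid x_k\in S_\om\}$. Let $\Phi_n(\om)$ be the first $x_j$ with $\rho_\om(x_j)<\inf_k\rho_\om(x_k)+1/n$. Then $\Phi_n$ is measurable, and $\Phi_n\to\Phi$ pointwise by Section \ref{sec.center}.
\end{proof}

The next two lemmas come from pulling back, respectively, small and large balls by $\Phi$. The first is the familiar packing argument for isometric actions with an invariant probability measure, with \eqref{eq.CS} in place of invariance.

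\begin{lemma}\label{lem.small}
If some $\alh^t$, $t>0$, is not of aperiodic type, there exists an admissible subspace.
\end{lemma}

\begin{proof}
Write $G_R=\{g\in G\mid\|c_g\|\le R\}$ and define
$$K=\{x\in H\mid\al(G_R)x\text{ is totally bounded for every }R>0\}\;.$$
Since the $\al_g$ are affine isometries, $K$ is closed and stable under affine combinations. It is invariant because $G_Rh\subset G_{R+\|c_h\|}$.

Take $s>t$ and $\Phi$ as in Proposition \ref{prop.map}, and let $x$ be an essential value of $\Phi$. For $\eps>0$, let $A$ be the preimage under $\Phi$ of the open ball $B(x,\eps)$, so that $\mu(A)>0$. If $g_1,\dots,g_N\in G_R$ and the points $\al_{g_i}(x)$ are at mutual distance at least $2\eps$, the sets $\alh^s_{g_i}(A)$ are disjoint. By \eqref{eq.CS}, we get that $N\le e^{s^2R^2}\mu(A)^{-2}$. So $x\in K$ and $K$ is nonempty.

By a diagonal argument, every sequence in $G_R=G_R^{-1}$ has a subsequence $g_n$ such that $\al_{g_n}$ and $\al_{g_n}^{-1}$ converge pointwise on $K$. The limits are mutually inverse isometries. So $\al(G_R)|_K$ has compact closure in $\cG_K$. By density, this closure contains the open set $\{\theta\in\cG_K\mid\|\theta(x)-x\|<R-2\|x\|\}$. Since $R$ is arbitrary, $\cG_K$ is locally compact and acts properly.
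\end{proof}

If a closed invariant affine subspace $K$ contains the origin, then $c$ takes values in $K$ and
\begin{equation}\label{eq.split}
\Hh=\Kh\times\widehat{K^\perp}\;,
\end{equation}
where $\alh^s$ acts diagonally and preserves the Gaussian measure on the second factor.

\begin{lemma}\label{lem.large}
Let $0<t<s$ and assume that $\alh^t$ is not of aperiodic type. Let $K \subset H$ be a closed $\al$-invariant linear subspace. There are a non-null set $A\subset\Kh$ and an $R>0$ such that $A\cap\widehat{\theta^s}(A)$ is null for every $\theta\in\cG_K$ with $\|\theta(0)\|>2R$.
\end{lemma}

\begin{proof}
Take $\Phi:E\to H$ as in Proposition \ref{prop.map} and put $E_R=\{\om\in E\mid\|\Phi(\om)\|\le R\}$. Let $P:L^\infty(\Hh)\to L^\infty(\Kh)$ be integration over the second factor in \eqref{eq.split}. This map is $G$-equivariant. Since $P(1_{E_R})$ increases to the nonzero invariant function $P(1_E)$, we can fix $R$ such that
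$$A=\bigl\{P(1_{E_R})>\tfrac12P(1_E)\bigr\}$$
is non-null. If $\|c_g\|>2R$, the equivariance of $\Phi$ implies that $E_R$ and $\alh^s_g(E_R)$ are disjoint subsets of $E$. Therefore,
$$P(1_{E_R})+P(1_{\alh^s_g(E_R)})\le P(1_E)\;.$$
With $\theta=\al_g|_K$, both terms on the left exceed $\frac12P(1_E)$ on $A\cap\widehat{\theta^s}(A)$. So this set is null. These $\theta$ are dense in the open subset $\{\|\theta(0)\|>2R\}$ of $\cG_K$, and the measure of $A\cap\widehat{\theta^s}(A)$ depends continuously on $\theta$.
\end{proof}

We finally need two known facts (see \cite{AIM19}), whose short proofs we include.

\begin{lemma}\label{lem.easy}
Let $t>0$.
\begin{enumerate}
\item If $\al$ is not proper, $\alh^t$ is conservative.
\item If $\al$ has no fixed point, $\alh^t$ has no invariant probability measure $\nu\ll\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $gA$ for $\alh^t_g(A)$.

1.\ Take distinct $g_n \in G$ with $\sup_n\|c_{g_n}\|<\infty$ and let $A$ be non-null. By \eqref{eq.CS}, we have $\inf_n\mu(g_nA)>0$. So $\limsup_ng_nA$ is non-null, and it meets some $g_kA$ in a non-null set. Then $\mu(A\cap g_k^{-1}g_nA)>0$ for infinitely many $n$.

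2.\ Take $g_n \in G$ with $\|c_{g_n}\|\to\infty$ and put $B_n=\{\om\mid\langle\om,c_{g_n}\rangle>\frac t2\|c_{g_n}\|^2\}$. By Chebyshev's inequality, $\mu(B_n)\to0$ and $\mu(g_n^{-1}B_n)\to1$. The same limits hold for any probability measure $\nu\ll\mu$, which thus cannot be invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
We prove the theorem with the stronger conclusion ``aperiodic type'' in place of ``type $\III$''.

First let $\al$ be proper. If $\alh^t$ is not of aperiodic type, Lemma \ref{lem.large} with $K=H$ shows that no $\alh^s$ with $s>t$ is conservative. So $t\ge\tdiss(\al)$. For $t>\tdiss(\al)$, the action is dissipative and hence of type $\mathrm{I}$.

Next let $\al$ be nonproper. By Lemma \ref{lem.easy}, every $\alh^t$ is conservative, so that $\tdiss(\al)=+\infty$. We claim the following.
\begin{itemize}
\item[(a)] If $\alh^t$ is not of aperiodic type, admissible subspaces exist, and $\tdiss(\cG_K)\le t$ for every admissible $K$.
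\item[(b)] If $K$ is admissible and $t>\tdiss(\cG_K)$, then $\alh^t$ is of type $\II_\infty$.
\end{itemize}
The existence statement in (a) is Lemma \ref{lem.small}. Given any admissible $K$, we move the origin into $K$. Since $\cG_K$ acts properly, Lemma \ref{lem.large} shows that its Gaussian action is not conservative for any parameter $s>t$. This proves (a).

In (b), we again move the origin into $K$. The Gaussian action $\cG_K\actson\Kh$ with parameter $t$ is dissipative, so that it has an equivalent $\sigma$-finite invariant measure. By \eqref{eq.split}, the product of this measure with the Gaussian measure on $\widehat{K^\perp}$ is $\alh^t$-invariant and equivalent to $\mu$. Together with Lemma \ref{lem.easy}, this proves (b).

If no admissible $K$ has $\tdiss(\cG_K)<+\infty$, then (a) gives case 1 of the theorem. Otherwise, (a) and (b) give the types stated in case 2, and (b) excludes case 1.
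\end{proof}

\begin{remark}\label{rem.general}
For an arbitrary group $G$, choose a countable subgroup $G_0$ with $\al(G_0)$ dense in $\al(G)$. The closed invariant subspaces $K$ and the groups $\cG_K$ are the same for $G_0$ and $G$, and a solution of \eqref{eq.eigen} for $G$ is one for $G_0$. So Lemmas \ref{lem.small} and \ref{lem.large}, statement (a) and the construction of the invariant measure in (b) are valid for every $G$. This gives \cite[Theorem 4.2]{MV20}. For a proper action of a locally compact group, Lemma \ref{lem.large} with $K=H$ shows that $\alh^t$ is of aperiodic type for all $0<t<\tdiss(\al)$, which is \cite[Theorem 4.1]{MV20}.
\end{remark}

\begin{remark}\label{rem.kernel}
The countable group $\al(G)$ acts essentially freely on $\Hh$. Indeed, for every isometry $\theta\ne\mathrm{id}$, some $\langle\thh(\om)-\om,x\rangle$ is a nondegenerate Gaussian variable or a nonzero constant. Assume that the discrete group $\al(G)$ does not act properly on $H$, which is automatic if $\al$ is nonproper with finite kernel. By Lemma \ref{lem.easy}, its Gaussian actions are then free and conservative, so that almost every ergodic component is nonatomic. In (b), the orbit equivalence relation is thus of type $\II_\infty$ as well.

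Without this assumption, ``type $\II_\infty$'' in Theorem \ref{thm.B} has to be read as in Section \ref{sec.types}. For instance, the action $(k,l)\cdot x=x+k$ of $\Z^2$ on $\R$ falls under case 2, while its orbit equivalence relation is smooth.
\end{remark}

\begin{thebibliography}{AIM19}

\bibitem[AIM19]{AIM19} Y. Arano, Y. Isono and A. Marrakchi, Ergodic theory of affine isometric actions on Hilbert spaces. \emph{Geom. Funct. Anal.} \textbf{31} (2021). arXiv:1911.04272.

\bibitem[Avr20]{Avr20} N. Avraham-Re'em, On absolutely continuous invariant measures and Krieger-type of Markov subshifts. arXiv:2004.05781.

\bibitem[AP24]{AP24} N. Avraham-Re'em and G. Peterzil, The Hopf decomposition of locally compact group actions. arXiv:2406.17137.

\bibitem[DL20]{DL20} A.I. Danilenko and M. Lema\'nczyk, Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions. \emph{Ergodic Theory Dynam. Systems}, doi:10.1017/etds.2020.145. arXiv:2006.08567.

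\bibitem[MV20]{MV20} A. Marrakchi and S. Vaes, Nonsingular Gaussian actions: beyond the mixing case. \emph{Adv. Math.} \textbf{397} (2022). arXiv:2006.07238.

\bibitem[Ryz16]{Ryz16} V.V. Ryzhikov, Homoclinic invariants of ergodic actions. arXiv:1611.09166.

\end{thebibliography}

\end{document}
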